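# Global BRST Cohomology of 4D Gravity in Ashtekar Variables

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the BRST cohomology of Riemannian gravity in Ashtekar variables on any closed oriented four-manifold, in the space of all smooth functionals, local or not. For non-degenerate vierbeins a class is fixed by its periods on the symmetry group, and these periods can be arbitrary observables. This holds on shell and off shell, with no restriction on isometries. It follows that all descent sequences of the Chang–Soo type are proportional in cohomology. Their members of positive ghost number are exact on every simply connected manifold and on every non-flat Einstein manifold. When degenerate vierbeins are admitted the conclusion is reversed: among gauge-invariant functionals, the three polynomial sequences give independent classes over cycles of dimensions one, two and three. Classes sensitive to differential topology also exist, but they lie outside the descents.

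---

The local BRST cohomology of gravity is by now well understood. Brandt, Dragon and Kreuzer [1] computed it without antifields, Barnich, Brandt and Henneaux [2] completed the calculation with antifields, and the descent equations in Ashtekar variables were studied in [3]. These results concern local forms on a spacetime diffeomorphic to $\mathbb R^n$. They leave two things aside. The observables of gravity are in general non-local, and a closed manifold and its diffeomorphism group have topology which a local calculation does not see.

Chang and Soo [4] constructed four descent sequences in Ashtekar variables and integrated them over the cycles of a four-manifold. They argued that the sequences become independent outside the conformally self-dual phase, and suggested that they might supply new differential invariants. They also raised the question of how degenerate metrics affect such invariants. They proved that the integrals are BRST closed, but did not decide whether they are exact.

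Which of these invariants are non-trivial, and what other classes are there? In this article we obtain three results. Statement (I) expresses the entire cohomology for non-degenerate vierbeins, at every ghost number, through the homology of the symmetry group. Statement (II) locates the descents within it and counts those which survive. Statement (III) shows that degenerate vierbeins restore the independence of the descents. To our knowledge these statements are new.

Several of the ideas are older. Comparing Lie algebra cochains with forms on a group, and averaging over a proper action, are the methods of van Est and Crainic [5] in finite dimensions. Here there is no Haar measure and the stabilizers vary, so the average has to be constructed. The case of (I) for a single free orbit is essentially Michor's theorem [6]. Nariman [7] has recently proved a van Est theorem for diffeomorphism groups with constant coefficients. The evaluation map was applied to anomalies in [8]. The topological classes which appear in (II) are volume fluxes [9], and the facts we use about them follow Gottlieb [10] and Félix and Lupton [11].

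Let $M$ be a closed, connected, oriented four-manifold with Euler number $\chi$ and signature $\tau$. All homology has real coefficients. A field is a pair $\phi=(A,\Sigma)$, where $A$ is a connection on an $SO(3)$ bundle $P$, with curvature $F$, and locally

$$\Sigma_a=\tfrac12\epsilon_{abc}\,e_b\wedge e_c-e_0\wedge e_a . \tag{1}$$

The action is proportional to $\int_M(2F_a\wedge\Sigma_a+\frac\lambda3\Sigma_a\wedge\Sigma_a)$. We call $\phi$ *non-degenerate* if the $e_A$ form a positively oriented coframe everywhere. Then $\Sigma$ determines the metric $g=\sum e_A^2$, and identifies $P$ with the frame bundle of the anti-self-dual two-forms [12]. This fixes $P$, with $p_1(P)=3\tau-2\chi$. Two non-degenerate $\Sigma$ with the same metric differ by a unique gauge transformation. We write $\mathcal F$ for the non-degenerate fields, and $\overline{\mathcal F}$ for the fields on the same bundle with arbitrary $e_A$.

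Let $\mathcal G$ and $\mathcal D$ be the identity components of $\mathrm{Aut}(P)$ and $\mathrm{Diff}(M)$. They act on the right, by $\phi h=h^*\phi$. We treat two complexes together.

- In the *full complex*, $G=\mathcal G$ acts on an invariant set $X$ of fields.
- In the *reduced complex*, $G=\mathcal D$ acts on an invariant set $X$ of fields taken modulo all gauge transformations.

The set $X$ may consist of all fields, of the classical solutions, or of the solutions in one phase.

A cochain of ghost number $k$ is a function $c(\phi;\zeta_1,\dots,\zeta_k)$, multilinear and alternating in $\zeta_i\in\mathrm{Lie}\,G$. We require only that it be smooth along every smooth finite-parameter family of its arguments. The operator $\delta$ is the Chevalley–Eilenberg differential. It is the BRST operator of [4], with $\xi$ the projection of $\zeta$ to $M$ and $\eta=A(\zeta)$, up to sign conventions. The reduced cochains are those which are gauge invariant and free of $\eta$. We denote the cohomology by $H^k(X)$, and the algebra of observables $H^0(X)$ by $\mathcal O$.

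We begin by turning cochains into forms on the group. Put

$$\hat c_\phi(h)(h\zeta_1,\dots,h\zeta_k)=c(\phi h;\zeta_1,\dots,\zeta_k). \tag{2}$$

Cartan's formula for $d$ on left-invariant vector fields gives $\widehat{\delta c}=d\hat c$. Cochains correspond in this way exactly to the smooth families of forms $\alpha_\phi$ on $G$ which satisfy

$$\alpha_{\phi a}=L_a^*\alpha_\phi\qquad(a\in G), \tag{3}$$

where $L_a$ is left translation.

If (3) is dropped, the cohomology is easy to find. The group $G$ is separable, metrizable and modelled on a nuclear Fréchet space, so it has smooth partitions of unity [13, §16]. The radial homotopy in a convex chart respects smooth dependence on $\phi$. Smooth families of forms therefore give a fine resolution of the constant sheaf on $G$ with stalk $C^\infty(X)$. The usual proof of de Rham's theorem [13, §34] then shows that integration over cycles is an isomorphism

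$$\frac{\text{closed families of }k\text{-forms}}{d(\text{families of }(k-1)\text{-forms})}\;\cong\;\mathrm{Hom}\big(H_k(G),C^\infty(X)\big). \tag{4}$$

To restore (3), we shall attach to each non-degenerate field a compactly supported probability measure $m_\phi$ on $G$, varying smoothly with $\phi$, such that

$$m_{\phi a}=(L_{a^{-1}})_*\,m_\phi . \tag{5}$$

Let $K_g(x,y)$ be the scalar heat kernel at unit time. It depends smoothly on $g$ in families [14, Theorem 2.48], and hence continuously in the $C^\infty$ topology [13, §4]. For $y\in M^n$ define

$$J_{g,y}(x)=\big(K_g(x,y_1),\dots,K_g(x,y_n)\big)\in\mathbb R^n . \tag{6}$$

Naturality gives $J_{h^*g,\,h^{-1}y}=J_{g,y}\circ h$.

Fix a field $\phi_0$, with two-forms $\Sigma^0$ and metric $g_0$. The closed span of the functions $K_{g_0}(\cdot,y)$ in $C^1(M)$ contains every eigenfunction, so it is all of $C^1(M)$. Approximating the components of any embedding, we find $n$ and $y_0$ for which $J_0=J_{g_0,y_0}$ is an embedding. Let $\pi$ be the projection to $M$ of a tubular neighbourhood of its image, with $\pi J_0=\mathrm{id}$. Let $\nu$ be $\pi^*\mathrm{vol}_{g_0}$ times a non-negative cutoff which has compact support in the tube and equals 1 on $J_0(M)$. Define a function $\rho$ on $M$ by

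$$J_{g,y}^*\,\nu=\rho\;\mathrm{vol}_g . \tag{7}$$

If $\rho>0$ everywhere, the image of $J_{g,y}$ lies in the tube, and $\varphi=\pi J_{g,y}$ is an orientation-preserving covering of $M$. When it has degree one, we define a transformation $\Phi$ as follows.

In the reduced case put $\Phi=\varphi$. In the full case, write each metric as $g'=g_0(\beta\,\cdot,\beta\,\cdot)$ with $\beta$ positive and symmetric, and put $\Sigma^{g'}=\Sigma^0(\beta\,\cdot,\beta\,\cdot)$. Let $\Phi$ be the unique automorphism of $P$ over $\varphi$ with

$$\Sigma=\Phi^*\Sigma^{\varphi_*g}. \tag{8}$$

In both cases $\Phi(\phi_0,y_0)=\mathrm{id}$ and $\Phi(\phi a,a^{-1}y)=\Phi(\phi,y)\,a$.

Choose a smooth, compactly supported function $\kappa\ge0$ on $\mathbb R$ which is positive at $\mathrm{Vol}(g_0)$. Set

$$b(\phi,y)=\kappa\Big(\int_M\rho^{-4}\,\mathrm{vol}_g\Big) \tag{9}$$

if $\rho>0$, $\varphi$ has degree one and $\Phi\in G$. Set $b=0$ otherwise. This weight is invariant under $(\phi,y)\mapsto(\phi a,a^{-1}y)$.

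It is also smooth in families. Where $\min\rho>0$, the last two conditions are locally constant. Where $\min\rho<0$, the weight vanishes nearby. Where $\min\rho=0$, the function $\rho$ is bounded by a multiple of the distance from one of its zeros, so $\int\rho^{-4}=\infty$. By Fatou's lemma the integral in (9) leaves the support of $\kappa$ at all nearby parameters with $\rho>0$, and again $b$ vanishes nearby. Thus $\Phi$ is defined and smooth on a neighbourhood of the support of $b$.

Push the measure $b\,\mathrm{vol}_g^{\,n}$ on $M^n$ forward by $y\mapsto\Phi^{-1}$. The result satisfies (5). Its total mass is a smooth invariant function, positive near $\phi_0$. Since $\mathcal F$ is separable and metrizable, countably many such measures $m^i$ have masses $w_i$ with no common zero. Take a smooth $\psi\geq0$ with $\psi(t)>0$ exactly when $t>0$, and put

$$\lambda_i=\prod_{l<i}\psi\big(\tfrac1i-w_l\big),\qquad m_\phi=\frac{\sum_i\lambda_i\,m^i_\phi}{\sum_i\lambda_i\,w_i}. \tag{10}$$

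The sums are locally finite, since near a point with $w_l>0$ we have $w_l>1/i$ for all large $i$. The denominator is positive, since $\lambda_i>0$ for the first $i$ with $w_i>0$. This is the required measure. Nothing has been assumed about the isometries of $g$.

For any family of forms now define

$$(\Pi\alpha)_\phi=\int_G L_{h^{-1}}^*\,\alpha_{\phi h}\;dm_\phi(h). \tag{11}$$

Locally this is a finite sum of integrals of smooth expressions over compact manifolds, so it is smooth. It commutes with $d$. By (5) it satisfies (3), and $\Pi\alpha=\alpha$ if $\alpha$ already does. Since $G$ is connected, translations act trivially on its homology. Hence the periods of a cocycle are observables, and $\Pi$ preserves the periods of a closed family whenever they are observables.

Given a linear map $H_k(G)\to\mathcal O$, realize it by a closed family $\alpha$ using (4). Then $\Pi\alpha$ is a cocycle with these periods. Conversely, if a cocycle has zero periods, then $\hat c=d\alpha$ by (4), and so $\hat c=d\,\Pi\alpha$. We have proved the first result.

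**(I)** *For every invariant set $X$ of non-degenerate fields, in either complex and for every $k\ge0$, the periods $z\mapsto\int_z\hat c_\phi$ give an isomorphism*

$$H^k(X)\;\cong\;\mathrm{Hom}\big(H_k(G),\mathcal O\big). \tag{12}$$

The two complexes are simply related. Eqn. (8), with $\Sigma=\Sigma^0$ and $\varphi$ arbitrary, gives a smooth section of $\mathcal G\to\mathcal D$. As a manifold, $\mathcal G$ is therefore the product of $\mathcal D$ and the identity component of the gauge group. The cohomology of the latter is freely generated by $b_2(M)$ classes of degree one, $b_1(M)$ of degree two and one of degree three [15].

Antifields can be included. Take $X=\mathcal F$ and $G=\mathcal G$, and let $\mathcal K_j$ be the ghost-free functionals which are polynomial in the antifields and have antifield number $j$. The symmetry is a Lie algebra action, so the differential is $\delta+\delta_{KT}$, where the Koszul–Tate part is equivariant and linear over functions of $\phi$. The proof of (I) applies with the antifields as extra multilinear arguments. Choose cycles $z_i$ representing a basis of $H_*(\mathcal G)$. The map $c\mapsto(\Pi\int_{z_i}\hat c)_i$ commutes with $\delta_{KT}$ up to sign, and induces an isomorphism on $\delta$-cohomology for each $j$. Induction on the antifield number gives

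$$H^n(\delta+\delta_{KT})\;\cong\bigoplus_{k-j=n}\mathrm{Hom}\big(H_k(\mathcal G),\,H_j(\mathcal K^{\mathcal G},\delta_{KT})\big). \tag{13}$$

We turn to the descents. Let $\omega$ be any smooth, gauge-invariant assignment of a four-form to a field, with $\omega(\phi h)=h^*\omega(\phi)$. It need not be local. The three polynomial examples of [4] are

$$W=F_a\wedge F_a,\qquad V=\Sigma_a\wedge\Sigma_a,\qquad U=\Sigma_a\wedge F_a . \tag{14}$$

The fourth, $S^{ab}F_a\wedge F_b$ with $S_{ab}=-\frac12*(F_{(a}\wedge\Sigma_{b)})$, requires an invertible metric. For a cycle $\gamma$ of dimension $p=4-k$, the integrated descendant $\frac1{k!}\int_\gamma i_\xi^k\omega$ is, up to sign, the cochain

$$Y_\gamma(\omega)(\xi_1,\dots,\xi_k)=\int_\gamma\omega(\xi_1,\dots,\xi_k,\,\cdot\,). \tag{15}$$

Let $\mathrm{ev},\mathrm{pr}:G\times M\to M$ be the maps $(h,x)\mapsto h(x)$ and $(h,x)\mapsto x$. Then (2) gives $\hat Y_\gamma(\omega)=\int_\gamma\mathrm{ev}^*\omega$, and the descent equations are the components of $d\,\mathrm{ev}^*\omega=0$. The periods are

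$$\int_z\hat Y_\gamma(\omega)=\deg(z,\gamma)\int_M\omega,\qquad\text{where}\quad \mathrm{ev}_*[z\times\gamma]=\deg(z,\gamma)\,[M]. \tag{16}$$

For non-degenerate fields, let $f_\gamma$ be the class with the constant periods $\deg(z,\gamma)$. By (I), the class of $Y_\gamma(\omega)$ is $(\int_M\omega)f_\gamma$.

To count the $f_\gamma$ we may take $G=\mathcal D$, because of the section found above. Fix $x_0\in M$ and put $q(h)=h(x_0)$. Counting solutions of $h(x)=x_0$ shows that $\deg(z,\gamma)$ is, up to sign, the intersection number of $\gamma$ with $q(z^{-1})$. By Poincaré duality, the number $n_k$ of independent $f_\gamma$ of ghost number $k$ is the rank of $q_*:H_k(\mathcal D)\to H_k(M)$.

The algebra $H_*(\mathcal D)$ is the enveloping algebra of the graded Lie algebra $\pi_*(\mathcal D)\otimes\mathbb R$ [16]. It acts on $H_*(M)$, and $q_*z=z\cdot[x_0]$. Choose a homogeneous basis of the Lie algebra which contains a basis of the kernel of $q_*$, ordered so that the kernel acts first. By the Poincaré–Birkhoff–Witt theorem, the image of $q_*$ is spanned by the images of the ordered monomials in the remaining elements.

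An element of $\pi_j(\mathcal D)$ gives a map $S^j\times M\to M$, and hence a derivation $D$ of $H^*(M)$ of degree $-j$. Its image under $q_*$ is non-zero exactly when $Da=1$ for some $a\in H^j(M)$. For even $j$ this would give $Da^m=ma^{m-1}$ for all $m$, which is impossible for nilpotent $a$. The remaining elements thus consist of $r$ loops and $s$ three-spheres, where

$$r=\mathrm{rank}\big(\pi_1(\mathcal D)\to H_1(M)\big),\qquad s=\mathrm{rank}\big(\pi_3(\mathcal D)\to H_3(M)\big). \tag{17}$$

Each is odd, and occurs at most once in a monomial. Multiplying them and applying $q$ gives a map $(S^1)^r\times(S^3)^s\to M$. The images of the factors are independent in homology, so the pullback reaches all indecomposable classes and is surjective. The map is therefore injective in homology, and the images of the monomials are independent.

Usually $r=s=0$. The derivative of $h$ identifies $\mathrm{pr}^*TM$ with $\mathrm{ev}^*TM$, so the pulled-back Euler and Pontryagin forms integrate to zero over $z\times\gamma$ when $k>0$. Eqn. (16) then gives $\chi f_\gamma=\tau f_\gamma=0$.

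There is also a condition on the fundamental group. The path traced by $x_0$ under a loop in $\mathcal D$ is central in $\pi_1(M)$. If $s>0$, some loop $\gamma$ with non-zero homology class gives a map $S^3\times\gamma\to M$ of non-zero degree. Then $\gamma$ generates a subgroup of finite index, and some power of it generates a normal subgroup. Conjugation cannot invert that power, since its homology class is non-zero, so it too is central. Collecting these facts gives the second result.

**(II)** *On every non-empty invariant set of non-degenerate fields, and in either complex,*

$$[Y_\gamma(\omega)]=\Big(\int_M\omega\Big)f_\gamma,\qquad \sum_k n_kt^k=(1+t)^r(1+t^3)^s . \tag{18}$$

*All descendants of positive ghost number are exact unless $\chi=\tau=0$ and the centre of $\pi_1(M)$ has non-zero image in $H_1(M)$.*

In cohomology, then, the descents are proportional in every phase, and differ only through the numbers $\int_M\omega$. The sequence of $W$ was related in [4] to the Donaldson–Witten observables. Since $\int_MW$ is proportional to $2\chi-3\tau$, its members of positive ghost number are always exact here.

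For Einstein manifolds the count is explicit. The Gauss–Bonnet integrand is a positive multiple of $|\mathrm{Riem}|^2$ [17], so $\chi>0$ unless the metric is flat. On a flat manifold the parallel vector fields generate a torus of isometries, and pairing with the parallel one-forms shows that $r=b_1$. Also $s=0$, because $\pi_3(M)=0$. Hence, for $k>0$, we have $n_k=\binom{b_1}{k}$ in the flat case and $n_k=0$ otherwise.

Eqn. (12) shows where differential topology does enter. For K3, Baraglia [18] proved that $\pi_1(\mathcal D)$ has a free abelian summand of infinite rank, detected by families Seiberg–Witten invariants. These invariants are therefore the periods of infinitely many independent BRST classes of ghost number one. For each $k\ge1$, Auckly and Ruberman [19] found simply connected manifolds for which $H_k(\mathcal D)\to H_k(\mathrm{Homeo}_0M)$ has a kernel of infinite rank. By (I), there are BRST classes which detect these topologically trivial cycles. By (II), none of them is generated by the descents.

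We now admit degenerate vierbeins. The stabilizer of a field can then contain all diffeomorphisms supported in an open set, and the measure (5) is no longer available. We shall detect the descendants by carrying a small lump of field around a submanifold. This requires a vanishing theorem for vector fields with compact support. It is a variant of classical results of Gelfand and Fuks, Shnider, and Bott and Segal [20], and we prove it in the form we need.

For a four-manifold $Z$, let $C_j(Z)$ be the smooth, compactly supported, antisymmetric sections of $TZ^{\boxtimes j}$ over $Z^j$. These are the completed Lie algebra chains, with boundary $\partial$. We allow them to depend smoothly, with compact support, on auxiliary parameters. We claim that

$$H_j\big(C_*(Z),\partial\big)=0\qquad(1\le j\le4). \tag{19}$$

Suppose first that $Z$ has a component $L\cong\mathbb R^4$, and let $C'_*$ be the summand with at least one argument in $L$. The affine algebra $\mathfrak a=\mathfrak{gl}(4)\ltimes\mathbb R^4$ acts on $C'_*$. It acts trivially on the homology, because on any given chain an affine field can be cut off and Cartan's homotopy formula applied.

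Consider the chains with $i$ arguments in $L$, where $1\le i\le4$. By the Poincaré lemma with compact supports, their homology under translations lies in degree zero and is obtained by integrating over the overall position. It is a direct summand of

$$C_c^\infty(L^{i-1})\otimes L^{\otimes i}\otimes\det L, \tag{20}$$

with the other arguments treated as parameters.

Replace the smooth functions in (20) by polynomials. Polynomials in at most three vectors have highest weights $(\ell_1,\dots,\ell_4)$ with $\ell_1=0$. The tensor factors change this to $1\le\ell_1\le5$. By Harish-Chandra's theorem, the enveloping algebra of $\mathfrak{gl}(4)$ has a central element with eigenvalue

$$\prod_{m=4}^{8}\prod_{a=1}^{4}(\ell_a+4-a-m). \tag{21}$$

It acts by a differential operator which annihilates all polynomials, and so it annihilates (20). On Lie algebra homology it acts by its eigenvalue in the trivial representation, which is non-zero. Therefore $H_*(\mathfrak a;C'_j)=0$ for $j\le4$.

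It follows that the double complex $\Lambda^*\mathfrak a\otimes C'_*$ is acyclic in total degrees up to four. Since $\mathfrak a$ acts trivially on $H_*(C')$, the lowest non-zero $H_j(C')$ would survive in the total homology. Thus $H_j(C')=0$ for $j\le4$. Induction on the number of components proves (19) for finite disjoint unions of balls.

For general $Z$, take the finite disjoint unions $Z_\alpha$ of small geodesically convex open sets. Their intersections are of the same kind, and the sets $Z_\alpha^j$ cover $Z^j$. A partition of unity shows that the Čech complex of the $C_j(Z_\alpha)$ resolves $C_j(Z)$ for each $j\ge1$. The resulting double complex proves (19).

Now let $N\subset M$ be a closed, connected, oriented submanifold of dimension $k\geq1$, with $TM|_N$ trivial. For $k\le3$ such submanifolds span $H_k(M)$. Indeed, triviality is automatic for circles and oriented hypersurfaces, and it holds for a connected surface representing twice an integral class, since $w_2$ vanishes there. For $k=4$ we take $N=M$ and assume that $M$ is parallelizable.

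The bundle $P$ is trivial over a tubular neighbourhood $O$ of $N$. Choose a background with $\Sigma=0$ everywhere and $A=0$ near $\overline O$. The framing gives a smooth family of orientation-preserving embeddings $\iota_y$ into $O$ of a neighbourhood of a closed ball $B$, with $\iota_y(0)=y\in N$. Put $Z_y=O\setminus\iota_y(B)$. By a *lump* we mean a field on $B$ which is trivial near the boundary. Inserting it into the background by $\iota_y$ gives a family $\phi_y$ in $\overline{\mathcal F}$.

Using a cutoff, choose a one-form $\theta$ on $N$, with values in the vector fields of compact support in $O$, such that $\theta(v)=-(\partial_v\iota_y)\circ\iota_y^{-1}$ near $\iota_y(B)$. Call a pair $(v,\xi)$, with $v\in T_yN$, *admissible* if $\xi-\theta(v)$ has compact support in $Z_y$. The field vanishes on $Z_y$, so

$$\partial_v\phi_y=\mathcal L_\xi\phi_y \tag{22}$$

for every admissible pair. In the full complex, $\xi$ is lifted to $P$ by the trivialization.

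Smooth fields of admissible pairs are closed under the bracket of the vector fields $v-\xi$ on $N\times O$. This is because, near the moving ball, $v-\xi$ is just $v$ in the coordinates $(y,\iota_y^{-1}x)$. The admissible pairs thus form a Lie algebroid. By (22), the restriction $c\mapsto c(\phi_y;\xi_1,\xi_2,\dots)$ takes $\delta$ to its exterior derivative.

Split each pair as $(v,\theta(v))+(0,\xi-\theta(v))$. By the Schwartz kernel theorem, a cochain becomes a sum of forms on $N$ with values in the duals of the $C_j(Z_y)$. We can pair it with forms valued in the $C_j(Z_y)$ and integrate over $N$. After an integration by parts, the transpose of the exterior derivative is

$$\Delta=\pm\partial\pm\nabla\pm\Omega\wedge,\qquad\Delta^2=0 . \tag{23}$$

Here $\nabla$ is the covariant exterior derivative defined by Lie transport along $v-\theta(v)$. The two-form $\Omega$, with values in $C_1(Z_y)$, is the curvature of the splitting. The signs depend only on the degrees.

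We solve $\Delta\mu=0$ with $\mu=\sum_{j=0}^k\mu_j$, where $\mu_j$ is a $j$-form with values in $C_j(Z_y)$. Start from $\mu_0=1$ and $\mu_1=0$. Suppose that $1\le j<k$ and that $\Delta(\mu_0+\dots+\mu_j)$ has no component of form degree at most $j$. Its component of degree $j+1$ takes values in $C_j(Z_y)$, and is $\partial$-closed because $\Delta^2=0$. The family $Z_y$ is locally trivial by isotopy extension, and $\partial$ is linear over functions of $y$. Hence (19) and a partition of unity on $N$ supply a $\mu_{j+1}$ which cancels this component.

The functional $I(c)=\int_N\langle c,\mu\rangle$ therefore vanishes on exact cochains of ghost number $k$. Apply it to $Y_\gamma(\omega)$, with $\omega$ one of the forms (14). Since $\omega$ vanishes on $Z_y$, only $\mu_0$ contributes. The integrand on $N\times\gamma$ is then the pullback of the lump's four-form by $(y,x)\mapsto\iota_y^{-1}x$. Counting preimages of the centre of $B$ gives

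$$I\big(Y_\gamma(\omega)\big)=\pm\,(N\cdot\gamma)\int_B\omega . \tag{24}$$

Three lumps suffice.

1. Take $A=0$ and $e_A=u\,dx^A$, with $u$ a bump function. Then $\int_BV=-6\int u^4\neq0$, while $\int_BU=\int_BW=0$.
2. Add to this a compactly supported potential $A_1$, with $A_2=A_3=0$. Still $\int_BW=0$, but $\int_BU=-\int d\Sigma_1\wedge A_1$ is non-zero for a suitable $A_1$.
3. Take $\Sigma=0$ and a connection of non-zero instanton number, so that only $\int_BW$ is non-zero.

The third lump is available in the reduced complex when $k\le3$. We place a fixed lump of opposite charge just outside $O$, where $\theta=0$. The glued bundle has the same $w_2$ and $p_1$ as $P$, and is isomorphic to it [21]. The $\phi_y$ then form a smooth family of gauge equivalence classes, for which (22) and (24) hold. If a combination of descendants is exact, these lumps show that each of its cycles has zero intersection with every $N$, and so is null-homologous.

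It remains to find the descendants which are exact in the full complex even on $\overline{\mathcal F}$. Pulling $A$ back by the action $\mathcal G\times P\to P$ gives a connection on $\mathrm{pr}^*P$. Let $T$ be its Chern–Simons form relative to $\mathrm{pr}^*A^0$, where $A^0$ is a fixed connection. Then $T$ is equivariant in the sense of (3), and

$$dT=\mathrm{ev}^*W-\mathrm{pr}^*W(A^0),\qquad d(\mathrm{ev}^*\omega\wedge T)=-\mathrm{ev}^*\omega\wedge\mathrm{pr}^*W(A^0). \tag{25}$$

Integrating the first equation over $\gamma$ shows that $Y_\gamma(W)$ is exact for $p\le3$. Integrating the second over $M$ shows that $\int_MY_x(\omega)\,W(A^0)(x)$ is exact. As a current, $W(A^0)$ is homologous to a multiple of a point, so $(2\chi-3\tau)Y_{x_0}(\omega)$ is exact.

The same argument applies to $\mathrm{pr}^*TM$, which is the normal bundle of the fibres of $\mathrm{ev}$. Give it a fixed connection along $M$ and Bott's flat partial connection [22] along those fibres. This connection is left-invariant. Its curvature $R$ vanishes on the fibres, so $\mathrm{ev}^*\omega\wedge\mathrm{tr}R^2=0$. Transgressing against the fixed connection shows that $\tau Y_{x_0}(\omega)$ is exact. We arrive at the third result.

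**(III)** *Let $X=\overline{\mathcal F}$, and let $p=1$, $2$ or $3$. On every $M$, the map*

$$H_p(M)^{\oplus3}\to H^{4-p}(X),\qquad(\gamma,\gamma',\gamma'')\mapsto\big[Y_\gamma(W)+Y_{\gamma'}(V)+Y_{\gamma''}(U)\big] \tag{26}$$

*is injective in the reduced complex. In the full complex its kernel is exactly the first summand. The point descendants of $V$ and $U$ in the full complex are independent if $M$ is parallelizable, and exact if $\chi\ne0$ or $\tau\ne0$.*

The independence proposed in [4] is thus correct for these classes, and it is the degenerate vierbeins which produce it. On K3, for example, the three sequences give 66 independent reduced classes of ghost number two on $\overline{\mathcal F}$. All of them have zero periods, and all become exact on $\mathcal F$. In particular, non-degeneracy cannot be omitted from (I).

Some questions remain open. We have not decided the point descendants on $\overline{\mathcal F}$ for non-spin manifolds with $\chi=\tau=0$. Nor have we exhibited two homeomorphic manifolds with different groups $H_k(\mathcal D)$, so the differential information obtained here concerns families of diffeomorphisms of one manifold. Finally, the primitives supplied by (11) are non-local, and the classification of counterterms and anomalies in [1, 2] is unaffected.
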